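\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\F}{\mathbf F}
\newcommand{\hgt}{\operatorname{ht}}\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Br}{\widehat{\operatorname{Br}}}\newcommand{\SL}{\operatorname{SL}_2(\F_3)}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\title{Vorontsov's theorem on K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $H_X$ be the group of automorphisms of a K3 surface $X$ acting trivially on the N\'eron--Severi lattice, and let $t(X)=22-\rho(X)$. Over $\mathbf C$ this group is cyclic, and exactly sixteen surfaces satisfy $\varphi(|H_X|)=t(X)$. We solve the corresponding problem in every positive characteristic, with no tameness assumption. A K3 surface with an element of $H_X$ of order $N$, where $\varphi(N)=t(X)$, is determined by $N$, and a congruence decides whether it exists. We also list all the groups $H_X$. Exactly nine are not cyclic, and four of these give one-parameter families with $\varphi(|H_X|)=t(X)$.
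\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a projective K3 surface over an algebraically closed field. We write $S_X$ for its N\'eron--Severi lattice, $\omega_X$ for a non-zero regular $2$-form, and
\[
t(X)=22-\rk S_X,\qquad H_X=\ker(\operatorname{Aut}X\to O(S_X)),\qquad h(X)=|H_X|.
\]
In characteristic $0$, Nikulin [Ni] showed that $H_X$ is cyclic, that it acts faithfully on $\omega_X$, and that $\varphi(h(X))$ divides $t(X)$. Put
\[
\Sigma=\{66,44,42,36,28,12\},\qquad \Omega=\{3,9,27,5,25,7,11,13,17,19\}.
\]
The following classification goes back to Vorontsov's announcement [Vo]. It was proved by Kondo [Ko], with uniqueness for $\Omega$ due to Machida--Oguiso [MO] and Oguiso--Zhang [OZ]. See [LSY, \S2] for this formulation and [Br] for a generalization over $\mathbf C$.

\st{Theorem 1.} {\it Let $X$ be a K3 surface in characteristic $0$.

{\rm(1)} If $S_X$ is unimodular, then $h(X)$ divides a member of $\Sigma$. Otherwise $h(X)\in\Omega\cup\{1,2,4,8,16\}$.

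{\rm(2)} If $\varphi(h(X))=t(X)$, then $h(X)$ lies in $\Sigma$ or in $\Omega$, according as $S_X$ is unimodular or not. Each of these sixteen values belongs to exactly one such surface.}

\medskip
From now on the ground field $k$ has characteristic $p>0$. The closest earlier work is Jang's, for odd $p$. Over $\overline{\F}_p$ he extended Nikulin's divisibility theorem to the case of tame action on the transcendental cycles, and he showed that congruences govern the height of a surface with a non-symplectic automorphism of high order [J1]. By lifting to characteristic $0$, he proved uniqueness for purely non-symplectic automorphisms of certain orders [J2]. Keum determined the orders of automorphisms for $p>3$ and proved uniqueness for order $66$ there [Ke1, Ke2]. For $p=11$, Dolgachev and Keum [DK] described the surfaces with an automorphism of order $11$, and Sch\"utt [Sc] showed that the general one has Picard number $2$.

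The purpose of this article is to give the complete analogue of Theorem 1 for every $p$. The main new cases are those in which $p$ divides $h(X)$. There all three of Nikulin's assertions can fail.

We call $g\in H_X$ {\it extremal} if $\varphi(\operatorname{ord}g)=t(X)$. Write $N=p^aN'$ with $p\nmid N'$. We say that $N$ is {\it split} if $-1$ is not a power of $p$ modulo $N'$, and we put $d(N)=[\Q_p(\zeta_N):\Q_p]$. The cyclic group of order $n$ is $C_n$, and the dicyclic group of order $4n$ is $Q_{4n}$.

\st{Theorem 2.} {\it Let $k$ be any algebraically closed field of characteristic $p>0$.

{\rm(1)} A K3 surface $X$ over $k$ with an extremal element of order $N$ exists if and only if $N\in\Sigma\cup\Omega\cup\{21,33\}$ and $N$ is split.

{\rm(2)} This surface is unique up to isomorphism. It is defined over $\F_p$ and has height $d(N)$. The lattice $S_X$ is unimodular if and only if $N\notin\Omega$.

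{\rm(3)} The group $H_X$ is cyclic of order $N$ (of order $2N$ if $N=21,33$), except for the following three surfaces:}
\[
\begin{array}{c|c|l|l}
p&N&X&H_X\\ \hline
2&21,\,28,\,42&Y_2:\ y^2+y=x^3+t^7&\SL\times C_7\\
3&33,\,44,\,66&Y_3:\ y^2=x^3-x+t^{11}&Q_{12}\times C_{11}\\
7&21,\,36,\,42&Y_7:\ y^2=x^3+t^7-t&C_7\rtimes C_{36}
\end{array}
\]
Here $C_{36}$ acts on $C_7$ through its full automorphism group. We can also drop the extremality assumption altogether.

\st{Theorem 3.} {\it A group is isomorphic to $H_X$ for a K3 surface $X$ over some algebraically closed field of characteristic $p$ if and only if it is one of the following.

{\rm(a)} $C_N$ with $1\le N\le9$ or $N=12$.

{\rm(b)} $C_{16}$ if $p\ne2$; $C_{18}$ if $p\ne3$; $C_{14}$ if $p\ne7$; $C_{11}$ and $C_{22}$ if $p\ne11$.

{\rm(c)} $C_N$ with $N\in\{13,17,19,25,27,28,36,42,44,66\}$ split and prime to $p$, and $(p,N)\ne(3,44),(7,36)$.

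{\rm(d)} $Q_8$, $\SL$, $\SL\times C_7$ if $p=2$; $Q_{12}$, $Q_{36}$, $Q_{12}\times C_{11}$ if $p=3$; $Q_{28}$, $C_7\rtimes C_{36}$ if $p=7$; $Q_{44}$ if $p=11$.}

\medskip
Thus the largest value of $h(X)$ is $168$, $132$, $252$ for $p=2,3,7$, and is at most $66$ for the other primes. Many of our examples for Theorem 3 have transcendental parameters, and we do not decide which groups occur over $\overline{\F}_p$ itself.

Finally we return to the condition of Theorem 1(2). The list of orders survives in every characteristic, while uniqueness fails in exactly four cases.

\st{Corollary 4.} {\it Let $X$ be a K3 surface over $k$ with $\varphi(h(X))=t(X)$. Then $N=h(X)$ lies in $\Sigma\cup\Omega$, and one of the following holds.

{\rm(1)} $N$ is split and prime to $p$, and $(p,N)\ne(3,44),(7,36)$. Each such $N$ belongs to exactly one surface.

{\rm(2)} $H_X\simeq Q_N$, and $X$ is a member of one of the families
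\[
\begin{array}{ll}
y^2=x^3-x+t+a/t,&(p,N)=(3,12),\\
y^2=x^3-x+t^7-t^5+a(t^3-t),&(p,N)=(3,36),\\
y^2=x^3+ax+t^p-t,&(p,N)=(7,28),\ (11,44).
\end{array}
\]
In each family all but finitely many $a\in k$ occur, and they give infinitely many isomorphism classes.}

\medskip
All types of singular fibres below are read off from the equations by Tate's algorithm. We write $W=W(k)$, $\Phi_n$ for the cyclotomic polynomial, and $\wp(z)=z^p-z$.

\section{The action of $H_X$ on the formal Brauer group}

We use the following known facts; [Hu] is a general reference.

(F1) The automorphism and Picard schemes of a K3 surface are \'etale, so $H_X$ is finite. The group $\operatorname{Aut}X$ acts faithfully on $H^2$ ([Og], [Ke1, Theorem 1.4]). Characteristic polynomials on $H^2$ are integral, and agree in $\ell$-adic and crystalline cohomology [KM].

(F2) The Tate conjecture holds for K3 surfaces over finite fields, and the formal Brauer group $\Br_X$ has infinite height if and only if $t(X)=0$ ([Ar], [Ch], [MP], [KMP], [IIK]). Such an $X$ is called supersingular. By (F1) it has $H_X=1$.

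(F3) The lattice $\Lambda=H^2_{\rm crys}(X/W)$ is unimodular, and $S_X/pS_X$ injects into $\Lambda/p\Lambda=H^2_{\rm dR}(X)$ ([De], [Og]). If the height $\hgt X$ is finite, there is a slope decomposition $\Lambda=\Lambda_{<1}\oplus\Lambda_1\oplus\Lambda_{>1}$. Here $\Lambda_{<1}$ is the Cartier module of $\Br_X$ and has rank $\hgt X$, the summand $\Lambda_{>1}$ is its dual, and $\Lambda_1$ is unimodular and spanned by $\Lambda^{F=p}$ ([AM], [Il], [Ka]). In this case $S_X\otimes W$ is primitive in $\Lambda$. We denote its orthogonal complement by $T$.

(F4) If $X$ specializes to $X_0$ in a smooth family, then $S_X\subset S_{X_0}$. If these lattices are equal, then $H_X\subset H_{X_0}$ [MM].

\medskip
In this section $X$ has finite height. Our aim is the following replacement for Nikulin's theorem.

\st{Proposition (1.1).} {\it {\rm(1)} $H_X$ embeds in the unit group of the central division algebra $D=\operatorname{End}(\Br_X)\otimes\Q$ over $\Q_p$, which has index $\hgt X$. It has at most one involution. We have $H_X=P\rtimes C_m$, where $P$ is a cyclic or generalized quaternion $p$-group, $p\nmid m$, and $C_m$ acts faithfully on $\omega_X$.

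{\rm(2)} If $g\in H_X$ has order $N$, its characteristic polynomial on $T$ is a power of $\Phi_N$. We have $\varphi(N)\mid t(X)$, $d(N)\mid\hgt X$ and $2\hgt X\le t(X)\le21$.

{\rm(3)} If $g$ is extremal, then $N$ is split and $\hgt X=d(N)$.

{\rm(4)} $S_X$ is unimodular if $h(X)$ has two distinct prime factors, and also if $p\mid h(X)$ and $t(X)=2\hgt X$.}

\st{Lemma (1.2).} {\it Let $g$ be an automorphism of $X$ of finite order, which acts on $\Br_X$ with order $n$. Then $\Phi_n(g)=0$ on $T$.}

\pf Spread $(X,g)$ out over a smooth connected $\F_p$-scheme, and let $X_b$ be the fibre over a closed point, with residue field $\F_q$. Since $\operatorname{End}(\Br_X)$ is a domain, $\Phi_n(g)$ kills $\Br_X$. It therefore kills the relative formal Brauer group, and in particular that of $X_b$.

Put $V=\Phi_n(g)H^2_{\rm crys}(X_b)\otimes\Q$. The operator $\Phi_n(g)$ kills the slopes $<1$, and by duality the slopes $>1$. So $V$ has pure slope $1$. The projector onto $V$ is a rational combination of powers of $g$, so Frobenius has a rational characteristic polynomial on $V$ by [KM]. Its roots, divided by $q$, have absolute value $1$ at every place, and are thus roots of unity. By the Tate conjecture, $V$ is spanned by classes $\Phi_n(g)L$ with $L\in\operatorname{Pic}X_{\bar b}$.

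These classes deform, by an argument of Artin [Ar]. Let $(R,\mathfrak m)$ be the complete local ring of the base at $\bar b$. The obstruction to extending a line bundle over $R/\mathfrak m^j$ is given by a $g$-equivariant homomorphism
\[
\operatorname{Pic}X_{\bar b}\longrightarrow H^2(X_{\bar b},1+\mathfrak m\mathcal O_{X_{R/\mathfrak m^j}})=\Br(R/\mathfrak m^j).
\]
It vanishes on $\Phi_n(g)L$. The extensions are unique, so they algebraize over $R$. Hence $\Phi_n(g)$ has the same rank on $S_X$ as on $H^2$, and it vanishes on $T$. \qed

\medskip\noindent{\it Proof of Proposition} (1.1).
By (1.2) and (F1), $H_X$ acts faithfully on $\Br_X$. Let $P$ be the kernel of its action on the tangent space $H^2(X,\mathcal O_X)$, which is dual to $k\omega_X$. Then $P$ is a $p$-group and $H_X/P$ is cyclic of order prime to $p$. Finite abelian subgroups of $D^\times$ are cyclic, and $-1$ is the only involution. This gives (1). Assertion (2) follows from (1.2), (F3) and the inclusion $\Q_p(\zeta_N)\subset D$.

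For (3), let $f$ be the minimal polynomial of $g\in D$ over $\Q_p$. The characteristic polynomial of $g$ on $\Lambda_{<1}$ is $f^{\hgt X/d(N)}$, and the eigenvalues on $\Lambda_{>1}$ are the inverses of its roots. If $g$ is extremal, its eigenvalues on $T$ are distinct. So $\hgt X=d(N)$, and inversion does not preserve the roots of $f$. These roots form one orbit under $(\Z/p^a)^\times\times\langle p\rangle\subset(\Z/N)^\times$. Hence $N$ is split.

For (4), put $L_\ell=H^2(X,\Z_\ell(1))$ for $\ell\ne p$, and $L_p=\Lambda^{F=p}$. Each $L_\ell$ is unimodular and contains $S_X\otimes\Z_\ell$ primitively. Let $T_\ell$ be the complement. The $\ell$-part of $S_X^*/S_X$ is equivariantly isomorphic to $T_\ell^*/T_\ell$. An element $g\in H_X$ of prime order $q$ acts trivially on this group, and $\Phi_q(g)$ kills it. So $q$ kills $S_X^*/S_X$. This proves the first case of (4). In the second case $S_X^*/S_X$ is a $p$-group and $T_p=0$. \qed

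\st{Lemma (1.3).} {\it If $S_X$ is unimodular, then $t(X)\in\{20,12,4\}$, and $X$ has an elliptic fibration with a section whose reducible fibres are respectively $0$, $1$ or $2$ fibres of type $II^*$. For any such fibration, $H_X$ consists of the automorphisms preserving the fibration, the zero section and each reducible fibre. In particular $H_X$ contains the fibrewise inversion $\iota$.}

\pf We have $S_X\simeq U\oplus E_8^{\oplus i}$ with $i\le2$, and $U$ gives a genus one fibration with a section [Hu, Chapters 11 and 14]. It is elliptic, since quasi-elliptic K3 surfaces are supersingular. The zero section and the fibre components generate $S_X$, and a fibre of type $II^*$ has no symmetry of its dual graph. \qed

\section{The number of moduli and the Picard lattice}

Let $\mu(X)$ be the least transcendence degree over $\F_p$ of an algebraically closed field of definition of $X$. Equivalently, it is the dimension of the closure of $X$ in the moduli stack of polarized K3 surfaces over $\F_p$. For a lattice $S$, let $l_p(S)$ be the dimension of the radical of $S/pS$.

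In this section $g$ is an automorphism of $X$ of finite order $N$, and $g^*\omega_X=\xi\omega_X$. We prove the following, which will give the Picard lattices of our examples.

\st{Proposition (2.1).} {\it {\rm(1)} If $X$ has finite height and $g\in H_X$, then $(\mu(X)+1)\varphi(N)\le t(X)$.

{\rm(2)} Put $S=S_X^g$. Assume that $N\ge3$, that $g$ has characteristic polynomial $(x-1)^{\rk S}\Phi_N^r$ on $H^2$ with $r\ge2$, and that $\mu(X)\ge r-1$. If $\xi=1$, assume also that $l_p(S)\le r-2$. Then $S_X=S$, so that $g\in H_X$. Moreover $\varphi(\operatorname{ord}g')\le\varphi(N)$ for all $g'\in H_X$.}

\medskip
Let $E\subset H^2_{\rm dR}(X)$ be the space of vectors $v$ orthogonal to $S_X$ with $g^*v=\xi v$.

\st{Lemma (2.2).} $\dim E\ge\mu(X)+1$.

\pf Polarize $X$, and let $K$ be the separable closure of the residue field of the corresponding point on an \'etale chart of the moduli stack. By (F1), the surface, $g$ and all line bundles are defined over $K$. The derivations of $K$ form a space of dimension $\mu=\mu(X)$, with a basis $\partial_1,\dots,\partial_\mu$. The Kodaira--Spencer map is injective on it, because the chart is \'etale. Hence $\omega_X,\nabla_{\partial_1}\omega_X,\dots,\nabla_{\partial_\mu}\omega_X$ are linearly independent, where $\nabla$ is the Gauss--Manin connection. This connection commutes with $g$, respects the pairing and kills Chern classes, and $\xi$ is a constant. So these vectors lie in $E$. \qed

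\medskip
The next lemma rests on the structure theory of Ogus [Og] and Nygaard [Ny]. We give the argument in a form that includes $p=2$.

\st{Lemma (2.3).} {\it Let $X$ be supersingular, and put $A=S_X^*/S_X$. Then $\xi^{-1}=\xi^{p^i}$ for some $i$, and the $\xi$-eigenspace of $g$ in $A\otimes k$ has dimension at least $2\dim E-1$.}

\pf We have $A\simeq(\Z/p)^{2\sigma}$ with $\sigma\ge1$ ([Ar], [RS]). Put $M=S_X\otimes W$ and $\phi=F/p$. Then $M\subset\Lambda\subset M^*$, and both steps have length $\sigma$. A $\phi$-stable lattice is spanned by its fixed vectors, and $\Lambda^{\phi=1}=S_X\otimes\Z_p$ by (F3). So $M$ is the only $\phi$-stable lattice between $M$ and $\Lambda$. Dually, $M^*$ is the only one between $\Lambda$ and $M^*$.

Since $h^{0,2}=1$, the lattice $\Lambda\cap\phi\Lambda$ has colength one in $\Lambda$. Hence the lattices $\Lambda^{(j)}=\Lambda\cap\phi\Lambda\cap\dots\cap\phi^j\Lambda$ decrease by length one at each step, until they become $\phi$-stable and so equal to $M$. Therefore $\ell=\Lambda^{(\sigma-1)}/M$ is a $g$-stable line in $A\otimes k$.

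The lines $\phi^{-i}\ell$ with $0\le i<\sigma$ lie in $\Lambda/M$. They are independent, for otherwise they would span a non-zero $\phi$-stable subspace of $\Lambda/M$. The span of all the $\phi^i\ell$ is $\phi$-stable and contains $\Lambda/M$, so it is $A\otimes k$. Thus
\[
A\otimes k=\bigoplus_{-\sigma<i\le\sigma}\phi^i\ell,\qquad M^*/\Lambda\simeq\bigoplus_{0<i\le\sigma}\phi^i\ell .
\]
If $g$ acts on $\ell$ by $\lambda$, it acts on $\phi^i\ell$ by $\lambda^{p^i}$.

The orthogonal complement of $S_X$ in $\Lambda/p\Lambda$ is $pM^*/p\Lambda\simeq M^*/\Lambda$. So $\dim E$ is the number of $i$ with $0<i\le\sigma$ and $\lambda^{p^i}=\xi$. The solutions of $\lambda^{p^i}=\xi$ form an arithmetic progression, so at least $\dim E-1$ of them satisfy $-\sigma<i\le0$. This gives the second assertion. Finally $\xi$ is an eigenvalue on $A\otimes k$, since $\omega_X\in E$. So is $\xi^{-1}$, since $g$ preserves the discriminant pairing. This gives the first assertion. \qed

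\medskip\noindent{\it Proof of Proposition} (2.1).
The ring $W[x]/\Phi_N$ is a product of discrete valuation rings. So a $W$-lattice on which $g$ has characteristic polynomial $\Phi_N^n$ is free of rank $n$ over this ring. Modulo $p$, each of its eigenspaces has dimension at most $n$.

If $X$ has finite height, then $E\subset T/pT$. In both (1) and (2), the characteristic polynomial on $T$ is a power of $\Phi_N$. Hence (2.2) gives $(\mu(X)+1)\varphi(N)\le t(X)$. This is (1). In (2) it gives $t(X)\ge r\varphi(N)$, so $S_X=S$. The last assertion of (2) then follows from (1).

It remains to exclude a supersingular $X$ in (2). The group $A$ is isomorphic to the radical of $S_X/pS_X$, which meets $S/pS$ inside the radical of $S/pS$. The $\xi$-eigenspace in $(S_X/S)\otimes k$ has dimension at most $r$. So the $\xi$-eigenspace in $A\otimes k$ has dimension at most $r$ if $\xi\ne1$, and at most $r+l_p(S)$ if $\xi=1$. Both bounds are at most $2r-2$. But (2.2) and (2.3) give the lower bound $2r-1$. \qed

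\section{Elements of order prime to $p$}

In this section we prove the following. For odd $p$, the method and the congruence condition are those of Jang [J1, J2].

\st{Proposition (3.1).} {\it Let $N\ge2$ be prime to $p$.

{\rm(1)} If $H_X$ has an element of order $N$, then $X$ lifts over $W$ to a surface whose geometric generic fibre $X'$ satisfies $S_{X'}=S_X$ and $N\mid h(X')$.

{\rm(2)} A surface with an extremal element of order $N$ exists if and only if $N\in\Sigma\cup\Omega\cup\{21,33\}$ and $N$ is split. It is unique and defined over $\F_p$, and $S_X$ is unimodular if and only if $N\notin\Omega$.}

\st{Lemma (3.2).} {\it Let $g$ be an automorphism of order $N\ge2$ prime to $p$, which multiplies $\omega_X$ by a primitive $N$-th root of unity $\xi$. The universal deformation of $(X,g)$ is formally smooth over $W$ and algebraizable, and every class in $S_X^g$ extends over it. If $N\ge3$ and $\Phi_N$ has multiplicity $r$ in the characteristic polynomial of $g$, its relative dimension is $r-1$.}

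\pf The base is the fixed locus of the tame automorphism $g$ on the smooth deformation space of $X$, so it is smooth. Its tangent space $H^1(\Theta_X)^g$ is the $\xi$-eigenspace of $H^1(\Omega^1_X)$. For $N\ge3$ this has dimension $r-1$, because the eigenvalues on $H^0(\Omega_X^2)$ and $H^2(\mathcal O_X)$ are $\xi$ and $\xi^{-1}\ne\xi$. An invariant line bundle has at most one extension at each order. So its obstructions are invariant, and they vanish because $H^2(\mathcal O_X)^g=0$. An invariant ample class gives the algebraization. \qed

\medskip\noindent{\it Proof of Proposition} (3.1).
Assertion (1) follows from (1.1)(1), (3.2) and (F4).

Suppose the element is extremal. Then $N$ is split by (1.1)(3), and $\varphi(h(X'))=t(X')$. By Theorem 1, either $h(X')=N\in\Sigma\cup\Omega$, or $h(X')=2N\in\{42,66\}$. The same theorem gives the assertion on $S_X$, and shows that $N$ determines $X'$. So two such surfaces have lifts whose generic fibres become isomorphic over a finite extension of $W[1/p]$. By [MM, Theorem 1] the special fibres are birational, hence isomorphic.

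For existence we use Kondo's equations, some in modified form (cf.\ [LSY]). The automorphism is $g=(\zeta_N^ax,\zeta_N^by,\zeta_N^ct)$.
\[
\begin{array}{c|l|c|l}
N&\text{equation}&(a,b,c)&\text{reducible fibres}\\ \hline
66&y^2=x^3+t^{11}+1&(22,33,6)&\text{none}\\
44&y^2=x^3+x+t^{11}&(22,11,2)&\text{none}\\
42&y^2=x^3+t^7+1&(14,21,6)&II^*\\
36&y^2=x^3+t^7+t&(2,3,6)&II^*\\
28&y^2=x^3+x+t^7&(14,7,2)&II^*\\
12&y^2=x^3+t^7+t^5&(2,3,6)&II^*,\ II^*\\
27&y^2=x^3+t^{10}+t&(2,3,6)&IV\\
9&y^2=x^3+t^8+t^5&(2,3,3)&II^*,\ IV^*\\
3&y^2=x^3+t^5(t-1)^2&(1,0,0)&II^*,\ II^*,\ IV\\
19&y^2=x^3+t^7x+t&(7,1,2)&III\\
17&y^2=x^3+t^7x+t^2&(7,2,2)&III,\ IV\\
13&y^2=x^3+t^5x+t&(5,1,2)&III^*\\
11&y^2+xy=x^3+t^{11}&(0,0,1)&I_{11}\\
7&y^2+xy=x^3+t^7&(0,0,1)&I_7,\ II^*\\
5&y^2+xy=x^3+t^5x&(0,0,1)&I_{10},\ III^*
\end{array}
\]
For $N=25$ take the smooth double plane $y^2=x_0^6+x_0x_1^5+x_1x_2^5$, with $(x_1,x_2)\mapsto(\zeta_{25}^{20}x_1,\zeta_{25}x_2)$. For $N=21,33$ and odd $p$, take $g^2$ in the rows $42$ and $66$. For $N=21$ and $p=2$, take $Y_2$ with $g=(\zeta_3x,y,\zeta_7t)$; it has one reducible fibre, of type $II^*$. The only split values prime to $p$ are $7,21$ for $p=2$, and $11,13,44$ for $p=3$. So these equations define K3 surfaces with the stated fibres whenever we need them.

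In each case $g$ multiplies $\omega_X$ by a primitive $N$-th root of unity, so $\Phi_N$ divides its characteristic polynomial. The other $22-\varphi(N)$ eigenvalues equal $1$. For $N=13,17,19,25$ this is forced by integrality. In the other cases, the zero section and the fibre components are $g$-stable and span a lattice of rank $22-\varphi(N)$. Since $N$ is split, $X$ has finite height by (2.3). By (1.2), $T$ is the kernel of $\Phi_N(g)$. Hence $g$ lies in $H_X$ and is extremal. \qed

\section{Determination of $H_X$ when $p$ divides $h(X)$}

The aim of this section is the following.

\st{Proposition (4.1).} {\it If $p\mid h(X)$, then $H_X$ is listed in Theorem $3$. If moreover $H_X$ has an extremal element, then $X$ is $Y_2$, $Y_3$ or $Y_7$.}

\medskip
For $p=2,3$ and $f\in k(t)\setminus\wp(k(t))$, let $E_f$ be the elliptic surface
\[
y^2+y=x^3+f\quad(p=2),\qquad y^2=x^3-x+f\quad(p=3).
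\]
It is a twist of the supersingular curve $E_0$ by the Artin--Schreier cover $\wp(z)=f$. The automorphism group of $E_0$ is $\SL$ for $p=2$ and $Q_{12}$ for $p=3$. Consequently $E_f\simeq E_{f'}$ over $k(t)$ if and only if $f'\equiv\pm f\bmod\wp(k(t))$. The automorphism group of the generic fibre of $E_f$ is $\SL$ for $p=2$ and $C_6$ for $p=3$. At a pole of $f$ of order $n$ prime to $p$, the fibre has type $II^*,IV^*,I_0^*,IV,II$ for $n\equiv1,2,3,4,5\bmod6$ respectively. The pole contributes $\lceil n/6\rceil$ to $\chi(\mathcal O)$. The fibres away from the poles are smooth.

\st{Lemma (4.2).} {\it The lattices $S_{Y_2}$ and $S_{Y_3}$ are unimodular, and $H_{Y_2}$ and $H_{Y_3}$ are as stated in Theorem $2$.}

\pf These are the surfaces of (3.1) for $N=21$ and $N=44$, so (1.3) applies. An element of $H_X$ acts on the base by $t\mapsto\lambda t+\nu$, with $f(\lambda t+\nu)\equiv\pm f$. The coefficient of $t^5$ (for $p=2$) or of $t^{10}$ (for $p=3$) gives $\nu=0$. Then $\lambda^7=1$, respectively $\lambda^{22}=1$. So $H_{Y_2}=\SL\times C_7$, and $H_{Y_3}$ has order $132$. The latter is generated by $(x+1,y,t)$, $(-x,\zeta_4y,-t)$ and $(x,y,\zeta_{11}t)$. \qed

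\st{Lemma (4.3).} {\it If $p=2$ and $H_X$ has an element of order $21$ or $28$, then $X\simeq Y_2$. If $p=3$ and $H_X$ has an element of order $33$, then $X\simeq Y_3$.}

\pf Order $21$ is covered by (3.1). In the other cases write the element as a commuting product $\tau u$, where $\tau$ has order $q=7$ or $11$ and $u$ has order $4$ or $3$. By (1.1), $S_X$ is unimodular and $t(X)=2(q-1)$. Take the fibration of (1.3).

No elliptic curve has an automorphism of order $q$, so $\tau$ acts non-trivially on the base, say by $t\mapsto\zeta_qt$. For $p=2$ we put the fibre of type $II^*$ at $\infty$. Since $u$ commutes with $\tau$ and has $p$-power order, it acts trivially on the base. Hence the generic fibre has $j=0$.

As $\tau$ is tame, we can choose Weierstrass coordinates with $\tau^*x=\zeta_q^{2w}x$ and $\tau^*y=\zeta_q^{3w}y$. The coefficient $a_i$ then involves only monomials $t^n$ with $n\le2i$ and $n\equiv iw\bmod q$. The fibre at $0$ is irreducible, so the Weierstrass model is smooth along it. If $w\not\equiv0$, all the $a_i$ vanish at $0$. Smoothness then forces $a_6$ to have a simple zero, so $6w\equiv1$.

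Let $p=3$. We may take $y^2=x^3+a_4x+a_6$, since $j=0$. If $w\equiv2$, then $a_4=\alpha t^8$ and $a_6=\beta t+\gamma t^{12}$, and replacing $t$ by $1/t$ reduces this to the case $w\equiv0$. In that case $y^2=x^3+\alpha x+\beta+\gamma t^{11}$ with $\alpha\gamma\ne0$. This is $Y_3$.

Let $p=2$. Since $j=0$, we have $a_1=0$ and $\Delta=a_3^4$. If $w\equiv6$, then $a_3=\alpha t^4$. So $\Delta$ vanishes to order $8$ at $\infty$, which is impossible for type $II^*$. Hence $w\equiv0$. Then $a_2$ and $a_3$ are constant, and $a_4$ and $a_6$ are linear in $t^7$. A non-constant $a_4$ would give type $III$ at $\infty$. So the equation is that of a constant curve with $j=0$, plus a non-zero multiple of $t^7$. This is $Y_2$. \qed

\st{Lemma (4.4).} {\it Let $p\ge5$, let $p\mid h(X)$, and let $S_X$ be unimodular. Then $p=7$ or $11$, and $X$ is given by $y^2=x^3+ax+t^p-t$ with $a\in k$. If $a\ne0$, then $H_X\simeq Q_{4p}$. If $a=0$, then $X=Y_7$ and $H_X\simeq C_7\rtimes C_{36}$.}

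\pf By (1.1)(2) we have $p\le11$ and $P\simeq C_p$. A generator $u$ of $P$ acts non-trivially on the base of the fibration (1.3), say by $t\mapsto t+1$. Write $y^2=x^3+a(t)x+b(t)$ with $\deg a\le8$ and $\deg b\le12$. Then $u$ multiplies $(x,y)$ by $(c^2,c^3)$ with $c^p=1$, so $c=1$. Thus $a$ and $b$ are polynomials in $t^p-t$.

The fibre at $\infty$ is irreducible or of type $II^*$. For $p=5$, it has type $IV$ if $\deg b=10$, and type $III^*$ otherwise by minimality. So $p\ne5$. For $p=7$, it would have type $III$ if $\deg a=7$. So for $p=7,11$ the polynomial $a$ is constant and $\deg b=p$. Rescaling and translating give the stated equation.

Since $H_X$ normalizes $P$, it fixes $t=\infty$. So it consists of the maps
\[
(c^2x,\ c^3y,\ c^6t+\nu),\qquad \nu\in\F_p,\quad c^6\in\F_p^\times,\quad c^4a=a.
\]
This gives the stated groups. If $p=11$ and $a=0$, there would be an extremal element of order $33$, which is not split. Note also that $Y_7$ is the surface of (3.1) for $N=36$, so $S_{Y_7}$ is indeed unimodular. \qed

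\st{Lemma (4.5).} {\it Let $p=3$ and let $S_X$ be unimodular.

{\rm(1)} If $H_X$ has an element of order $9$, then $X\simeq E_f$ with $f=t^7-t^5+a(t^3-t)$, and $H_X$ has an element of order $4$ inverting it.

{\rm(2)} If $3\mid h(X)$ and $t(X)=4$, then $X\simeq E_f$ with $f=t+a/t$.}

\pf (1) Here $t(X)=12$. Put the fibre of type $II^*$ at $\infty$. An element $g$ of order $9$ cannot act trivially on the base, so we may assume that it acts by $t\mapsto t+1$. Then $g^3$ is an automorphism of order $3$ of the generic fibre. Hence $y^2=x^3-e(t)^2x+b(t)$ with $\Delta=e^6$. The fibre at $\infty$ gives $\deg e\le2$. The zeros of $e$ are invariant under $t\mapsto t+1$, so $e$ is constant. Thus $X=E_f$ with
\[
f=b_7t^7+b_5t^5+b_4t^4+b_2t^2+b_1t,\qquad b_7\ne0,
\]
and $f(t+1)-f(t)=\sum c_it^i$ lies in $\wp(k[t])$. The latter means $c_4=c_5=0$, $c_6=-c_2^3$ and $c_3=-c_1^3$.

The conditions on $c_4$ and $c_6$ give $b_5=-b_7$ and $b_7=\pm1$, and we may take $b_7=1$. Translating $t$ by $\nu$ changes $b_4$ by $\nu-\nu^3$, so we may take $b_4=0$. The condition on $c_3$ then gives $b_2=0$. Finally $b_1t\equiv a(t^3-t)$ for a suitable $a$. As $f$ is odd, $(-x,\zeta_4y,-t)$ lies in $H_X$. It normalizes $P=\langle g\rangle$ and acts on it non-trivially, hence by inversion.

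(2) An element of order $3$ fixes both fibres of type $II^*$, say at $0$ and $\infty$, so it acts trivially on the base. Thus $y^2=x^3+a_4x+a_6$. The discriminant $-a_4^3$ vanishes to order at least $10$ at both points, so $a_4=\alpha t^4$. Hence $X=E_f$, where $f$ has simple poles at $0$ and $\infty$ and no others. \qed

\medskip\noindent{\it Proof of Proposition} (4.1).
Write $H_X=P\rtimes C_m$. An element of order $p^a$ satisfies $\varphi(p^a)\le\hgt X\le10$. An element of order $16$ would give $\hgt X=8$ and $t(X)=16$, contrary to (1.1)(4) and (1.3).

If $p=2$ and $Q_8\subset H_X$, then $Q_8$ spans the quaternion division algebra over $\Q_2$ inside $D$. Every quadratic extension of $\Q_2$ splits this algebra, so no quadratic subfield of $D$ commutes with $Q_8$. This excludes the subgroup $Q_8\times C_3$. It also excludes $Q_{16}$, where an element $\gamma$ of order $8$ gives the commuting square root $\gamma+\gamma^{-1}$ of $2$. Therefore
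\[
P\in\{C_2,\ C_4,\ C_8,\ Q_8,\ C_3,\ C_9,\ C_5,\ C_7,\ C_{11}\}.
\]

If $S_X$ is not unimodular, then $H_X=P$ by (1.1)(4). Also $p\ne11$, since that would give $t(X)=20=2\hgt X$. So $H_X$ is listed.

Now let $S_X$ be unimodular. The case $p\ge5$ is (4.4). For $p=2,3$, the number $m$ divides a member of $\Sigma$, by (3.1)(1) and Theorem 1. An element of order $N$ with $\varphi(N)\ge12$ is automatically extremal, so its order must be split.

{\it The case $p=3$.} Since $\iota\in H_X$, we have $m\in\{2,4,14,28,22,44\}$. Elements of order $7$ or $11$ centralize $P$. As $21$ is not split, $7\nmid m$. If $11\mid m$, then $X=Y_3$ by (4.3). Otherwise $m\in\{2,4\}$. Then $H_X$ is $C_6$, $C_{12}$ or $Q_{12}$ if $P=C_3$, and is $Q_{36}$ if $P=C_9$, by (4.5).

{\it The case $p=2$.} The orders $33$, $36$, $44$ are not split, and the orders $21$, $28$ give $X=Y_2$. So assume that none of these occurs. Then $m\in\{1,3,7,9,11\}$. If $P$ is cyclic, then $H_X$ is cyclic. In that case $P=C_2$ for $m\ge7$, and $|P|\le4$ for $m=3$, because $\varphi(24)=8$ does not divide $t(X)$. If $P=Q_8$, the centralizer of $P$ in $C_m$ has index $1$ or $3$. It is trivial, since $Q_8\times C_3$ and the orders $28$ and $44$ are excluded. So $H_X$ is $Q_8$ or $\SL$.

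Finally let $g\in H_X$ be extremal of order $N$. Since $N$ is split, it is not a power of $p$. So $S_X$ is unimodular and $\varphi(N)\in\{4,12,20\}$. If $X$ is none of $Y_2,Y_3,Y_7$, the groups just found allow only $N=12$ with $p=2,3$. This is not split. \qed

\section{Realization of the groups}

In this section we prove the following.

\st{Proposition (5.1).} {\it Every group in Theorem $3${\rm(a), (b)}, and each of the groups $Q_8$, $\SL$, $Q_{12}$, $Q_{36}$, $Q_{28}$, $Q_{44}$, occurs as $H_X$ in the stated characteristics.}

\medskip
We use the following pairs $(X,g)$, in which the parameters $a,b,c$ are algebraically independent over $\F_p$. For each pair we give the order $N$ of $g$, the reducible fibres and an integer $r$.

In (E1) and (E2), $p$ is arbitrary. If $p\ne N$ we put $s=t^N$ and $g=(x,y,\zeta_Nt)$. If $p=N$ we put $s=t^p-t$ and $g=(x,y,t+1)$.
\begin{itemize}
\item[(E1)] $N=5$ or $7$: $y^2+xy=x^3+sx+bs+c$; $III^*$, respectively $III$; $r=3$.
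\item[(E2)] $N=7$ or $11$: $y^2+axy=x^3+s+c$; $II^*$, respectively none; $r=2$.
\end{itemize}
In the next four, $p\nmid N$ and $\zeta=\zeta_N$.
\begin{itemize}
\item[(E3)] $N=9$: $y^2+ct^2y=x^3+t^7+t$, $g=(\zeta x,\zeta^6y,\zeta^3t)$; $II^*$; $r=2$.
\item[(E4)] $N=9$: $y^2+ct^5y=x^3+t^{10}+t$, the same $g$; $IV$; $r=3$.
\item[(E5)] $N=12$: $y^2=x^3+t^7+t$, $g=(\zeta^2x,\zeta^3y,-t)$; $II^*$; $r=3$.
\item[(E6)] $N=16$: $y^2=x^3+t^2x+t^{11}$, $g=(\zeta^2x,\zeta^3y,\zeta^2t)$; $I_0^*$; $r=2$.
\end{itemize}
In the next five, $p=3$ and $s=t^3-t$.
\begin{itemize}
\item[(E7)] $N=3$: $E_f$ with $f=t+a/t$, $g=(x+1,y,t)$; $II^*,II^*$; $r=2$.
\item[(E8)] $N=3$: $E_f$ with $f=t^2+at+b/t$, the same $g$; $IV^*,II^*$; $r=3$.
\item[(E9)] $N=9$: $E_f$ with $f=t^7-t^5+as$, $g=(x-t^2-t,y,t+1)$; $II^*$; $r=2$.
\item[(E10)] $N=9$: $E_f$ with $f=t^7-t^5+as+bs^4$, the same $g$; $IV$; $r=3$.
\item[(E11)] $N=12$: $y^2=x^3-t^2x+t+at^5+bt^7$, $g=(-x-t,\zeta_4y,-t)$; $II^*$; $r=3$.
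\end{itemize}
In the last two, $p=2$ and $s=t^2+t$.
\begin{itemize}
\item[(E12)] $N=12$: $y^2+sy=x^3+ts^3+as+bs^3$, $g=(\zeta_3x,y+ts,t+1)$; $II^*$; $r=3$.
\item[(E13)] $N=8$: $y^2+y=x^3+A(x^2+x)+B$, where
\[
A=t^3+t,\qquad B=t(s^3+\zeta_3s)+as+bs^3+cs^5,
\]
and $g=(x+t,\ y+tx+t(s+\zeta_3),\ t+1)$; $I_0^*$; $r=4$.
\end{itemize}
Substitution shows that $g$ preserves each equation. In (E9) and (E10), $g^3=(x+1,y,t)$. In (E12), $g^6=\iota$. In (E13), $g^2=(x+1,y+x+\zeta_3,t)$ and $g^4=\iota$. For Tate's algorithm in (E13), first replace $y$ by $y+\sqrt c\,t^5$, which lowers the degree of $B$ to $9$. The three non-identity simple components at $\infty$ then correspond to the roots of $z^3+z^2+c$, where $z=x/t^3$.

\st{Lemma (5.2).} {\it In every example, $g$ has characteristic polynomial $(x-1)^{\rk S}\Phi_N^r$, where $S=S_X^g$. If $p\mid N$, then $l_p(S)\le r-2$.}

\pf The automorphism $g$ fixes every component of the reducible fibres. For type $I_0^*$, this is because it fixes $x/t$ at $t=0$ in (E6), and $x/t^3$ at $t=\infty$ in (E13). For the other types, either the dual graph has no symmetry fixing the identity component, or it has one such involution and $N$ is odd.

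The orthogonal complement of the zero section and the fibre components in $H^2$ is $V=H^1(\mathbf P^1,j_*\mathcal F)$. Here $\mathcal F$ is the $\ell$-adic local system of the $H^1$ of the smooth fibres. In (E3)--(E13), every element of prime order of $\langle g\rangle$ acts trivially on the base. It has no fixed vector on $\mathcal F$, hence none on $V$. So $\Phi_N(g)=0$ on $V$, and $\dim V=r\varphi(N)$ by the list of fibres.

In (E1) and (E2), $X$ is the pull-back of a rational elliptic surface over the $s$-line. The only reducible fibre of that surface has type $III^*$, respectively $II^*$. So $V^g$ is spanned by its Mordell--Weil group, which has rank $1$, respectively $0$. This gives the characteristic polynomial.

Finally, when $p\mid N$, the fibre types show that $l_p(S)\le1$ in (E1), (E8) and (E10), that $l_p(S)\le2$ in (E13), and that $l_p(S)=0$ otherwise. \qed

\st{Lemma (5.3).} {\it If $p\mid N$, then $\mu(X)\ge r-1$.}

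\pf It suffices to give the family $r-1$ independent parameters, such that only finitely many of their values give a fibration isomorphic to the general one. Indeed, the parameters are then algebraic over any field of definition of $X$. Apart from (E7), an isomorphism must fix $\infty$, so it acts on the base by $t\mapsto\lambda t+\nu$.

(E1), (E2). After a translation of $t$, the short Weierstrass forms are $y^2=x^3+sx+b's+c'$ and $y^2=x^3+a'x+s$, with independent parameters. An isomorphism has $\lambda\in\F_p^\times$ and $\nu\in\F_p$, and multiplies $(x,y)$ by $(u^2,u^3)$ with $u^4=\lambda$, respectively $u^6=\lambda$. There are finitely many of these.

(E7), (E8). An isomorphism preserves $\{0,\infty\}$. The condition $f'\equiv\pm f$ shows that $a$ is an invariant in (E7), and that $\lambda^2=\pm1$ in (E8).

(E9), (E10). Modulo $\wp$, and with $b=0$ in (E9), we have
\[
f\equiv-bt^{10}+t^7-t^5+(b+b^{1/3})t^4-b^{1/3}t^2+(a^{1/3}-a)t.
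\]
The coefficients of $t^7$ and $t^5$ give $\lambda=\pm1$. The coefficients of $t^{10}$, $t^4$ and $t$ then leave, in turn, finitely many choices for the new $b$, for $\nu$, and for the new $a$.

(E11). The singular fibres give $\nu=0$, and $x\mapsto u^2x+\rho(t)$ with $u^4=\lambda^2$. The term $\rho^3-t^2\rho$ forces $\rho\in kt$, so it affects only the coefficient of $t^3$. The coefficient of $t$ gives $u^6=\lambda$. Hence $\lambda^4=1$, and there are finitely many $u$.

(E12). The singular fibres lie over $0,1,\infty$. Composing with $g$, we may assume that $t$ is fixed. Since $s$ is not a cube, the conditions $a_2=a_4=0$ and $a_3=s$ allow only $x\mapsto u^2x$ with $u^3=1$, and $y\mapsto y+\tau$. So $a_6$ changes by $\tau^2+s\tau$. This fixes $a$ and changes $b$ by an element of $\F_2$.

(E13). A change of coordinates $x\mapsto u^2x+\rho$, $y\mapsto y+u^2\theta x+\tau$ has $u^3=1$. Up to a cube root of unity, it changes $a_4+a_2^2=t^6+t^3+t^2+t$ by $\theta^4+\theta$. Comparing the coefficients of $t^6$, $t^3$ and $t^2$ gives $\lambda^3=1$ and $\lambda^2(\nu^4+\nu+1)=1$. So there are finitely many choices of $\lambda,\nu,u,\theta$, and they determine $\rho$. Hence $B$ is determined modulo $\wp(k[t])$ up to finitely many choices. The span of $s,s^3,s^5$ meets $\wp(k[t])$ only in $\F_2s$. \qed

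\medskip\noindent{\it Proof of Proposition} (5.1).
When $p\nmid N$, the automorphism $g$ multiplies $\omega_X$ by a primitive $N$-th root of unity. In that case we replace $(X,g)$ by the geometric generic fibre of its deformation (3.2) modulo $p$, which has $\mu\ge r-1$. Now (2.1)(2) applies to every example. It gives $S_X=S$ and $g\in H_X$, and every element of $H_X$ has $\varphi(\text{order})\le\varphi(N)$.

If $S$ is unimodular, then $H_X$ also contains $\iota$. Otherwise $H_X$ has prime power order. The possible groups are restricted by (3.1)(1), Theorem 1 and (4.1). In (E7) the map $(-x,\zeta_4y,-t)$ also lies in $H_X$. This leaves one group in each case:
\[
\begin{array}{l|l}
\text{(E1), (E4), (E5), (E6), (E8), (E10)--(E13)}&C_N\\
\text{(E2) with }p\ne N,\ \text{(E3)}&C_{2N}\\
\text{(E2) with }p=N,\ \text{(E7), (E9)}&Q_{4N}
\end{array}
\]
Deforming in the same way with $g^3$ in (E4) gives $C_3$ for $p\ne3$. Using $g^2$ and $g^4$ in (E6) gives $C_8$ and $C_4$ for $p\ne2$. Deforming the surface with $H_X=C_{18}$ together with its element of order $3$ gives $C_6$ for $p\ne3$, by (F4). The remaining groups are obtained as follows.

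{\it $C_1$ and $C_2$.} A supersingular surface gives $C_1$. Next deform a surface with $S_X=U$, as in (E2), together with its two line bundles. The generic fibre has $S_X=U$ and $\mu\ge18$. So $H_X=\langle\iota\rangle$ by (2.1)(1).

{\it $C_{11}$ for $p\ne11$.} Take $X$ with $S_X=U$ and $g\in H_X$ of order $11$. Then $g$ fixes a non-zero class in $\operatorname{Br}(X)[11]\simeq\F_{11}^{20}$. The corresponding torsor $X'\to\mathbf P^1$ is a K3 surface of Picard number $2$ with no section [Hu, Chapter 11]. Since the class is fixed, $g$ lifts to an automorphism of $X'$ with the same action on the base. This automorphism fixes an isotropic vector in a lattice of rank $2$, so it lies in $H_{X'}$. As there is no section, $S_{X'}$ is not unimodular. Hence $H_{X'}=C_{11}$.

{\it $C_6$ for $p=3$.} The surface $E_f$ with $f=t^{11}+ct^2$ specializes to $Y_3$, so $S_X=U$. As in (4.2), an element of $H_X$ acts by $t\mapsto\lambda t$ with $\lambda^{11}=\lambda^2$. So $\lambda=1$ and $H_X=C_6$.

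{\it $C_4$ for $p=2$.} In (E13), replace $B$ by a general combination of $t,t^3,t^5,t^7,t^9$. The map $(x+1,y+x+\zeta_3,t)$ of order $4$ persists. This surface specializes to (E13) with the same reducible fibre, so $C_4\subset H_X\subset C_8$ by (F4). The argument of (5.3) gives $\mu\ge5$, while $t(X)=16$. So (2.1)(1) excludes order $8$.

{\it $\SL$ and $Q_8$ for $p=2$.} Take $E_f$ with $f=t+1/t$, respectively $f=t^3+1/t$, and let $C$ be the curve $z^2+z=f$. The Mordell--Weil group embeds, modulo torsion, in $\operatorname{Hom}(J(C),E_0)$. In the first case $C$ is an ordinary elliptic curve. In the second it has genus $2$ and four points over both $\F_2$ and $\F_4$. Its Frobenius polynomial $x^4+x^3+2x+4$ is irreducible and has a $2$-adic unit root. So $J(C)$ has no supersingular factor, and the Mordell--Weil rank is $0$ in both cases.

The first surface has two fibres of type $II^*$ and $t(X)=4$. So $H_X$ contains $\SL$ and has no element of order $7$. The second has fibres $II^*$ and $I_0^*$, and $t(X)=8$, so $H_X$ is a $2$-group. The subgroup $Q_8\subset\operatorname{Aut}E_0$ changes $x$ only by constants. It therefore fixes $x/t$ at $\infty$, and with it the components of $I_0^*$. By (4.1) the two groups are $\SL$ and $Q_8$. \qed

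\section{Conclusion}

\noindent{\it Proof of Theorem} 2.
The height is given by (1.1)(3). For $p\nmid N$, assertions (1) and (2) are (3.1). If $p\mid N$, then $X=Y_p$ by (4.1). By (4.2) and (4.4), the extremal elements of $H_{Y_p}$ have exactly the orders shown in Theorem 2. Those divisible by $p$ give the pairs
\[
(p,N)=(2,28),\ (2,42),\ (3,33),\ (3,66),\ (7,21),\ (7,42).
\]
These are precisely the split members of $\Sigma\cup\Omega\cup\{21,33\}$ divisible by $p$. This proves (1) and (2).

If $X$ is not $Y_p$, then $p\nmid h(X)$ by (4.1). So $H_X$ is cyclic, and its generator is extremal. Its order is not $21$ or $33$, since then $S_X$ would be unimodular and $\iota\in H_X$. This proves (3). \qed

\medskip\noindent{\it Proof of Theorem} 3.
If $p\mid h(X)$, the group is listed by (4.1). Otherwise $H_X$ is cyclic, and its order $N$ is restricted by (3.1)(1) and Theorem 1. If $\varphi(N)\le10$, this gives a group in (a) or (b). If $\varphi(N)\ge12$, a generator is extremal, and Theorem 2 gives (c). Conversely, every listed group occurs by Theorem 2 or by (5.1). \qed

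\medskip\noindent{\it Proof of Corollary} 4.
If $H_X$ is cyclic, Theorem 2 gives (1). Suppose that it is not. The groups of $Y_2,Y_3,Y_7$ have $\varphi(h(X))>22$. The group $\SL$ would need $t(X)=8$, contrary to (1.1)(4) and (1.3).

The group $Q_8$ would need $t(X)=4=2\hgt X$, so there would be two fibres of type $II^*$. Then $Q_8$ acts trivially on the base. The generic fibre is therefore a twist of $E_0$ by the centralizer $\{\pm1\}$ of $Q_8$. This gives $\SL\subset H_X$, a contradiction. The four remaining groups lead to the stated equations by (4.4) and (4.5).

Conversely, these families are (E7), (E9) and (E2). Their general members have finite height, which is an open condition. So all but finitely many $a\in k$ give a surface of finite height. On such a member, the automorphism $g$ of order $n=N/4$ has characteristic polynomial $(x-1)^{22-2\varphi(n)}\Phi_n^2$, and it fixes a unimodular sublattice of $S_X$ of rank $22-2\varphi(n)$. By (1.2) it has order $n$ on $\Br_X$. Hence $t(X)\ge2\hgt X\ge2\varphi(n)$, and equality holds. So $S_X$ is that unimodular lattice and $t(X)=\varphi(N)$. By (1.3) and (4.1), $H_X=Q_N$ unless $X=Y_7$.

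Finally, the nef cones for the lattices $U\oplus E_8^{\oplus i}$ with $i\le2$ are rational polyhedral. So each surface has finitely many elliptic fibrations, and by the proof of (5.3) it arises from only finitely many values of $a$. \qed

\end{document}
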